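\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{out}{Outline}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bZ}{\mathbb Z}

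\begin{document}
\title{Iterated fiber products and framed $E_n$-ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to B$ be a map whose source is a Poincar\'e duality space. Klein showed that a Thom spectrum of $X\times^BX$ is an $A_\infty$-ring. We show that the corresponding Thom spectrum of the $n$-th iterated fiber product becomes an algebra over the framed little $n$-disks operad after smashing with any $E_\infty$-ring for which $X$ is oriented. When $B$ is a point, this proves the chain level Sullivan--Voronov conjecture on $\map(S^{n-1},X)$, with arbitrary coefficients and no connectivity hypothesis. We also determine when the orientation can be omitted: for $n\ge2$, the $E_n$-structure on the $p$-local Thom spectrum extends to a framed one for all $X\to B$ if and only if $np$ is odd.
\end{abstract}
\maketitle

\section{Introduction}

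The loop product of Chas and Sullivan \cite{CS} makes the shifted homology of the free loop space of a closed oriented manifold into a graded ring. Together with the rotation of loops, it defines an action of the homology of the framed little $2$-disks operad. Cohen and Jones \cite{CJ} realized the product on a Thom spectrum. Klein \cite{Kl2} then found a much wider setting for it: if $X$ is a connected Poincar\'e duality space with Spivak fibration $-\tau$, and $X\to B$ is any map, then $(X\times^BX)^{-\tau}$ is an $A_\infty$-ring. His theorem does not account for the rotation.

Sullivan and Voronov stated that the homology of the framed little $n$-disks operad acts in a similar way on the shifted homology of $\map(S^{n-1},X)$ \cite[\S5]{CV}. The conjecture that the operad itself acts on chains, with arbitrary coefficients, is recorded in the introductions of \cite{GTZ} and \cite{Po}.

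Unframed actions were obtained by Hu \cite{Hu} and, under connectivity hypotheses, by Ginot, Tradler and Zeinalian \cite{GTZ} and by Klang \cite{Kg}, who works with spectra. Bargheer \cite{Ba} constructed the homology operations for manifolds from stable maps parametrized by his cleavage operad. Pourcelot \cite{Po} obtained a framed action in the category of spans of spaces. For $n=2$, Brav and Rozenblyum \cite{BR} proved the conjecture with arbitrary coefficients. Bianchi \cite{Bi} has constructed chain level operations on all mapping spaces into an oriented Poincar\'e duality space, parametrized by graph cobordisms; these include an open-closed field theory in dimension two. To our knowledge the conjecture has remained open for $n\ge3$.
\medskip

We will extend Klein's theorem to one which includes the rotations in every dimension, and which contains the conjecture as a special case. We will then determine to what extent its orientation hypothesis is needed.

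Fix a Poincar\'e duality space $X$ of dimension $d$, not necessarily connected, and a map $X\to B$, which we take to be a Hurewicz fibration. For $n\ge1$, let
$$
L_n\subset\map(S^{n-1},X)
$$
be the space of maps whose image lies in a single fiber, and set $L_0=B$. Then $L_1=X\times^BX$, and in general $L_n$ is equivalent to the homotopy fiber product $X\times^{L_{n-1}}X$. The group $O(n)$ acts on $L_n$ through its action on the sphere. Let $L_n^{-\tau}$ be the Thom spectrum of the pullback of $-\tau$ along evaluation at the south pole. Here the fibers of $-\tau$ have dimension $-d$.

Let $E_n$ be the little $n$-disks operad. An \emph{$O(n)$-framing} of an $E_n$-algebra is an extension of its structure to the operad $E_n\rtimes O(n)$ of \cite{SW}, and similarly for $SO(n)$. The usual framed little disks operad is $E_n\rtimes SO(n)$. Our main result is

\begin{bigthm}\label{main}
Let $n\ge1$.
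\begin{enumerate}
\item The spectrum $L_n^{-\tau}$ is an $E_n$-ring. For connected $X$, its underlying $A_\infty$-ring is the one which Klein associates with $X\to L_{n-1}$.
\item Let $R$ be an $E_\infty$-ring. An $R$-orientation of $X$ gives rise to an $O(n)$-framing of the $E_n$-algebra in $R$-modules
$$
R\wedge L_n^{-\tau}\ \simeq\ \Sigma^{-d}R\wedge (L_n)_+\,.
$$
The group $O(n)$ acts through its action on $L_n$, and the binary operations are the sphere products of Sullivan and Voronov.
\end{enumerate}
\end{bigthm}

The sphere products are recalled in \S2. Part (1) is a variant of the unframed results cited above; the main point is part (2).

\begin{bigcor}\label{SV}
Let $\Lambda$ be a commutative ring and $X$ a $\Lambda$-oriented Poincar\'e duality space of dimension $d$. For every $n\ge1$, the complex
$$
C_{*+d}(\map(S^{n-1},X);\Lambda)
$$
is an algebra over the framed little $n$-disks operad in the derived $\infty$-category of $\Lambda$. The structure extends the rotation action and the sphere products.
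\end{bigcor}

This is the case in which $B$ is a point and $R=H\Lambda$.

\subsection*{Examples}

{\flushleft (1).} {\sl $n=1$.} An $O(1)$-framing is a coherent anti-involution. So Klein's ring acquires one after smashing with $R$, given by exchanging the factors of $X\times^BX$.

{\flushleft (2).} {\sl $X$ is contractible.} Then $L_n\simeq\Omega^nB$, the product is loop sum, and $O(n)$ acts on the loop coordinates. Compare \cite{SW}.

{\flushleft (3).} {\sl $X\to B=\map(K,X)$ is the inclusion of the constant maps, with $K$ a finite complex.} Then $L_n\simeq\map(S^{n-1}*K,X)$. So Corollary \ref{SV} holds with the sphere replaced by any $n$-fold unreduced suspension of a finite complex.

{\flushleft (4).} {\sl $X$ is a closed manifold with a stable tangential structure.} If $X$ is stably parallelizable, one can take for $R$ the sphere spectrum $\mathbb S$. If $X$ is stably complex, one can take $MU$.
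\bigskip

Klein's theorem holds over the sphere spectrum with no orientation. One would therefore like $L_n^{-\tau}$ itself to be framed, even though rotations move the point at which $-\tau$ is attached. The next two theorems decide this question one prime at a time.

\begin{bigthm}\label{odd}
If $n\ge3$ is odd, then for every $X\to B$ as above, the $E_n$-ring $L_n^{-\tau}[\frac12]$ admits an $O(n)$-framing.
\end{bigthm}

\begin{bigthm}\label{no}
Let $n\ge2$, and let $p$ be a prime such that $np$ is even. There is a simply connected closed manifold $X$, a sphere bundle over a sphere, such that the $E_n$-ring $\map(S^{n-1},X)^{-\tau}_{(p)}$ admits no $SO(n)$-framing.
\end{bigthm}

Thus, for $n\ge2$, {\it the $p$-localization of $L_n^{-\tau}$ can be framed for all $X\to B$ if and only if $np$ is odd.} The proof of Theorem \ref{no} uses the $E_n$-structure only through the product and bracket on homology. In particular, the Cohen--Jones spectrum need not have any framed $E_2$-structure which induces the loop product and loop bracket.

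When $np$ is even, we do not determine which individual $X$ admit a framing for that one value of $n$. However, our last result shows that the orientation in Theorem \ref{main} is necessary if the conclusion is required for all $n$ and $B$.

\begin{bigthm}\label{converse}
Let $R$ be a connective $E_\infty$-ring, and let $X$ be connected and $\bZ$-orientable. If the $R$-algebra $R\wedge(X\times X)^{-\tau}$ admits an $O(1)$-framing, then $X$ is $R$-orientable.
\end{bigthm}

The framings come from a recognition principle: a suitable algebra, acting on an $O(n)$-equivariant module which is freely generated by an invariant vector, is framed. For $n=2$ this idea is due to Brav and Rozenblyum \cite{BR}, who credit a suggestion of Calaque and the work of Horel \cite{Ho}. We prove a version for all $n$, and apply it to the ring of stable self maps of $L_n$ which alter a map $S^{n-1}\to X$ only inside a fixed cap.

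\begin{out}
In \S2 we fix conventions and state the results we quote. The recognition principle is proved in \S3. Theorem \ref{main} follows in \S4. In \S5 we twist the construction by a square root of the Spivak fibration to prove Theorem \ref{odd}. In \S6 we deduce Theorem \ref{no} from Theorem \ref{main} and calculations of Adams. Theorem \ref{converse} is proved in \S7.
\end{out}

\section{Language}

\subsection*{Spaces}
Spaces are compactly generated and weak Hausdorff, and $X$ and $B$ have the homotopy type of CW complexes. Throughout, $m=n-1$ and $S=S^m\subset\mathbb R^n$, with north pole $e_n$.

For a compact polyhedron $N$, let $\cF(N)$ be the space of pairs consisting of a point of $B$ and a map from $N$ to the fiber of $X$ over that point. Thus $\cF(S)=L_n$ and $\cF(\emptyset)=B$. Restriction to a subpolyhedron is a Hurewicz fibration. If $N$ is contractible, the inclusion of the constant maps $X\to\cF(N)$ is a homotopy equivalence.

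\subsection*{Spectra}
We use orthogonal spectra, indexed by inner product spaces $W$. An $E_\infty$-ring $R$ is modeled by a commutative orthogonal ring spectrum which is flat, so that $R\wedge-$ preserves stable equivalences \cite[4.3.27, 5.4.3]{Sc}.

Algebras over operads are meant in the $\infty$-categorical sense \cite{Lu}. A strict algebra in $R$-modules over a colored topological operad determines one. Indeed, on coherent nerves, the inclusion of the cofibrant modules into all modules is symmetric monoidal and has a right adjoint, level cofibrant replacement. This adjoint is lax symmetric monoidal, and we compose it with localization at the stable equivalences.

\subsection*{Ex-spaces}
An ex-space $\sA$ over $Y$ is a space over $Y$ with a section, and $\sA/Y$ is the result of collapsing the section. We use ex-fibrations as in \cite[\S\S8.1--8.2]{MS}. They are preserved by pullback, by fiberwise smash product, and by pushforward $\pi_!$ along a Hurewicz fibration $\pi$. Let $\End_Y(\sA)$ be the orthogonal ring spectrum whose $W$-th space consists of the ex-maps $\sA\to S^W\wedge\sA$. We omit $Y$ when it is a point. Two elementary facts will be used.

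\begin{itemize}
\item[(E1)] The space of ex-maps $\sA\to\sE$ is homeomorphic to the space of based maps $\sA/Y\to\sE/Y$ which carry each $\sA_y$ into $\sE_y$. This is because $\sE\to Y\times(\sE/Y)$ is a closed embedding.
\item[(E2)] Let $\pi\colon Y'\to Y$ be a Hurewicz fibration with $Y'$ finitely dominated, let $\sS$ be a spherical ex-fibration over $Y'$, and let $\sA=\pi_!\sS$. Then $\End_Y(\sA)$ is the derived endomorphism ring of the fiberwise suspension spectrum of $\sA$; that is,
$$
\End_Y(\sA)\ \simeq\ \holim_{y\in Y'}\map(\sS_y,\Sigma^\infty\sA_{\pi(y)}).
$$
Indeed, by adjunction each level is the corresponding homotopy limit of spaces, and homotopy limits over a finitely dominated space commute with stabilization.
\end{itemize}

\subsection*{Poincar\'e spaces}
Poincar\'e duality spaces are finitely dominated and satisfy duality with local coefficients. For a parametrized spectrum $\cE$ over $X$, write $H^\bullet(X;\cE)$ and $H_\bullet(X;\cE)$ for its homotopy limit and colimit. Evaluation of sections gives a cap product
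$$
H^\bullet(X;\cE)\wedge H_\bullet(X;\cE')\to H_\bullet(X;\cE\wedge\cE').
$$
There is a class $[X]_\tau\in\pi_0X^{-\tau}$ such that capping with it is an equivalence $H^\bullet(X;\cE)\simeq H_\bullet(X;\cE\wedge S^{-\tau})$ for all $\cE$ (\cite{Kl1}; see also \cite[I.4.1]{NS}).

Suppose we are given a spherical fibration $\lambda$ and an equivalence of parametrized $R$-modules $R\wedge S^{-\tau}\simeq\Sigma^{-q}R\wedge S^\lambda$. It carries $[X]_\tau$ to a class $\omega\in\pi_q(R\wedge X^\lambda)$, and
\begin{equation}\label{PD}
\cap\,\omega\colon R\wedge H^\bullet(X;\cE)\to\Sigma^{-q}R\wedge H_\bullet(X;\cE\wedge S^\lambda)
\end{equation}
is an equivalence for all $\cE$. An \emph{$R$-orientation} is the case $\lambda=0$, $q=d$.

\subsection*{Sphere products}
For fibrations $F_1,F_2\to X$, duality and the cap product give the intersection map
$$
F_1^{-\tau}\wedge(F_2)_+\simeq H^\bullet(X;\Sigma_X^\infty (F_1)_+)\wedge(F_2)_+\to\Sigma^\infty(F_1\times^XF_2)_+\,.
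$$
For a manifold this is the Pontryagin--Thom collapse along the diagonal; see \cite{CK}. Given $s\in S$, take $F_1=F_2=L_n$, mapped to $X$ by evaluation at $-s$ and at $s$ respectively. Pinching the equator $s^\perp$ defines a map $F_1\times^XF_2\to L_n$. If $X$ is $R$-oriented, the composite of these two maps is a binary operation on $\Sigma^{-d}R\wedge(L_n)_+$. As $s$ varies, these operations form an $O(n)$-equivariant family, the \emph{sphere products}. In homology, a point of $S$ gives the product, and the fundamental class of $S$ gives the bracket $\{-,-\}$.

\subsection*{Two theorems of Lurie}
For a colored topological operad $\cQ$, let $\cQ_1$ be its $\infty$-category of unary operations. Write $\cQ(\mathbf b;b)$ for the space of operations with inputs $\mathbf b=(b_1,\dots,b_k)$ and output $b$.

\begin{thm}[{\cite[2.3.3.23]{Lu}}]\label{approx}
Let $\gamma\colon\cQ\to\cD$ be a map of colored topological operads, where $\cD_1$ is an $\infty$-groupoid. Assume that
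\begin{enumerate}
\item[(i)] $\cQ_1\to\cD_1$ is an equivalence on classifying spaces, and
\item[(ii)] for each color $b$ of $\cQ$ and each $k\ge0$, the map
$$
\hocolim_{\mathbf b\in(\cQ_1^{\rm op})^k}\cQ(\mathbf b;b)\to\hocolim_{\mathbf o\in(\cD_1^{\rm op})^k}\cD(\mathbf o;\gamma b)
$$
is an equivalence.
\end{enumerate}
Then, in any symmetric monoidal $\infty$-category, restriction identifies $\cD$-algebras with those $\cQ$-algebras on which all unary operations act by equivalences.
\end{thm}

Since $\cD_1$ is an $\infty$-groupoid, (ii) says that the functors induced by $\gamma$ on slices of active morphisms have weakly contractible fibers. This is the criterion of \cite[\S2.3.3]{Lu} for $\gamma$ to be a weak approximation.

\begin{thm}[{\cite[A.3.1]{Lu}}]\label{SvK}
Let $e\mapsto V_e$ be a functor from a small category to the open subsets of a space $V$. Suppose that for every $x\in V$, the full subcategory of those $e$ with $x\in V_e$ is weakly contractible. Then $\hocolim_eV_e\to V$ is a weak equivalence.
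\end{thm}

\section{A recognition principle}

Let $G\subset GL_n(\mathbb R)$ be the group of matrices of determinant $\pm1$. It acts on $S$, regarded as the space of rays. The action commutes with the antipodal map, and $O(n)\subset G$ is a homotopy equivalence.

Let $U\subset S$ consist of the rays through the points $(x,1)$ with $x\in D^m$. We call the sets $gU$ \emph{caps}. In the coordinate $x$, a map $x\mapsto rx+v$ with $r>0$ is induced by the element of $G$ which is a positive multiple of $(x,y)\mapsto(rx+yv,y)$. We call such elements \emph{dilations}. They fix the equator pointwise.

If $T$ is a well-based $G$-space, then $G$ acts on $\End(T)$ by conjugation. The following definition imitates the nets of observables of \cite{HK}.

\begin{defn}
A \emph{net} on $T$ is a subring spectrum $Z\subset\End(T)$ such that
\begin{enumerate}
\item[(N1)] $gZg^{-1}\subset Z$ whenever $gU\subset U$;
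\item[(N2)] $gZg^{-1}$ commutes with $Z$ whenever $gU\cap U=\emptyset$.
\end{enumerate}
Commutation is meant strictly, with the usual interchange of suspension coordinates.
\end{defn}

\subsection*{An operad with two colors}
The colors of our operad $\cQ$ are the cylinder $\sa=U\times[0,1]$ and the disk $\sfc=D^n$. Its unary operations are the following embeddings, in which $j$ denotes an increasing affine map.
\begin{itemize}
\item $\sa\to\sa$: $(u,t)\mapsto(gu,j(t))$, where $gU\subset U$ and $j[0,1]\subset[0,1]$.
\item $\sa\to\sfc$: $(u,t)\mapsto j(t)\,gu$, where $g\in G$ and $j[0,1]\subset(0,1]$.
\item $\sfc\to\sfc$: $y\mapsto r\,hy$, where $h\in O(n)$ and $0<r\le1$.
\end{itemize}
There are none from $\sfc$ to $\sa$. A general operation is a tuple of unary ones, possibly empty, with a common target and pairwise disjoint images.

Let $\cD$ be the operad of all smooth embeddings on the two colors $\inte\sa$ and $\inte\sfc$. It is a model for $E_n\rtimes O(n)$. Restriction to interiors gives $\gamma\colon\cQ\to\cD$. Let $\cC\subset\cQ$ be the suboperad on the color $\sa$ in which every $g$ is a dilation. Then $\cC\to\cD$ is a model for $E_n\to E_n\rtimes O(n)$.

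\begin{lem}\label{loc}
The map $\gamma$ satisfies the hypotheses of Theorem \ref{approx}.
\end{lem}

\begin{proof}
(i) For either color $b$, the map $\cQ(b;\sfc)\to\cD(\gamma b;\gamma\sfc)$ is an equivalence, since it is $O(n)$-equivariant and each orbit map from $O(n)$ to either side is an equivalence. The $\infty$-groupoid $\cD_1$ is connected, and the homotopy fiber of $|\cQ_1|\to\cD_1$ over $\gamma\sfc$ is
$$
\hocolim_b\cD(\gamma b;\gamma\sfc)\simeq\hocolim_b\cQ(b;\sfc)\simeq *.
$$

(ii) Call the image of a unary operation a \emph{cell}. The formulas show that composition with a unary operation $e\colon b'\to b$ maps $\cQ(b'';b')$ homeomorphically onto the set of operations $b''\to b$ whose cell lies in that of $e$. Moreover, each point or cell in $\inte b$ has a neighborhood basis of cells.

Let $\cQ^\circ(\mathbf b;b)$ be the space of operations with image in $\inte b$. Shrinking the inputs shows that its inclusion into $\cQ(\mathbf b;b)$ is a homotopy equivalence.

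Fix $b$ and $k$. Let $\cP$ be the ordinary category whose objects are the $k$-ary operations $e\in\cQ^\circ(\mathbf b';b)$, for all $\mathbf b'$, and whose morphisms are $k$-tuples of unary operations over $b$. It is the preorder given by inclusion of cells. For a fixed $\mathbf b$, composition with $e$ identifies $\prod_i\cQ^\circ(b_i;b'_i)$ with an open subset $V_e$ of $\cQ^\circ(\mathbf b;b)$. The $e$ for which $V_e$ contains a given point form a nonempty, downward directed preorder. By Theorem \ref{SvK}, the map
\begin{equation}\label{resQ}
\hocolim_{e\in\cP}\ \prod_i\cQ(b_i;b_i')\to\cQ(\mathbf b;b)
\end{equation}
is an equivalence. The map
\begin{equation}\label{resD}
\hocolim_{e\in\cP}\ \prod_i\cD(o_i;\gamma b_i')\to\cD(\mathbf o;\gamma b)
\end{equation}
is also an equivalence. To see this, take $1$-jets at the centers. This replaces the target by the space of configurations of $k$ framed points in $\inte b$. It replaces each product by the open subset in which the $i$-th point is interior to the $i$-th cell of $e$ for all $i$. Theorem \ref{SvK} applies as before.

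Now take the homotopy colimit of \eqref{resQ} over $\mathbf b$ and that of \eqref{resD} over $\mathbf o$. A representable functor has contractible homotopy colimit. So both sides of (ii) are identified, compatibly, with $|\cP|$.
\end{proof}

\subsection*{The action on a net}
Let $Z$ be a net, and consider an operation of $\cQ$ whose inputs of color $\sa$ are $(g_1,j_1),\dots,(g_k,j_k)$. If the caps $g_iU$ and $g_lU$ of two different inputs meet, then the images of $j_i$ and $j_l$ are disjoint. Call an ordering of the inputs \emph{admissible} if, in every such pair, the input with the higher interval comes first. Define
\begin{equation}\label{prod}
Z^{\wedge k}\to\End(T),\qquad z_1\wedge\dots\wedge z_k\mapsto\prod_ig_iz_ig_i^{-1},
\end{equation}
with the product taken from left to right in an admissible order.

Two admissible orders differ by successive exchanges of adjacent inputs with disjoint caps. By (N2), the product is therefore independent of the order. For each ordering, the operations in which $j_i(0)$ weakly decreases along that ordering form a closed set on which the ordering is admissible. These finitely many sets cover the space of operations, so \eqref{prod} depends continuously on the operation.

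If the output is $\sa$, then \eqref{prod} lands in $Z$ by (N1). When operations are composed, the lexicographic order built from admissible orders is admissible. Hence the operations of color $\sa$ act on $Z$. In particular, {\it every net is an $E_n$-ring}, by restriction to $\cC$. Taking all $g_i=1$ shows that the underlying $A_\infty$-ring is the given ring $Z$.

For $s\in S$, let $\mu_s$ be the binary operation of $\cD$ given by the little disks with centers $s/2$ and $0$ and radii $1/8$ and $1/4$. Then $g\mu_s=\mu_{gs}(g,g)$ for $g\in O(n)$.

\begin{thm}\label{rec}
Let $Z$ be a net on $T$, and let $\theta\in\pi_q\bigl((R\wedge T)^{hO(n)}\bigr)$. Suppose that
$$
R\wedge Z\to\Sigma^{-q}R\wedge T,\qquad z\mapsto z\theta,
$$
is an equivalence. Then the $E_n$-algebra $R\wedge Z$ has an $O(n)$-framing. Under this equivalence, $O(n)$ acts through its action on $T$, and there is an $O(m)$-equivariant homotopy $\mu_{e_n}(z\theta,y)\simeq zy$.
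\end{thm}

\begin{proof}
We first make $\theta$ strictly invariant. For an orthogonal spectrum $M$, let $M^f$ be the mapping telescope of the spectra $W\mapsto\Omega^kM(W\oplus\mathbb R^k)$. It is an $\Omega$-spectrum equivalent to $M$, and it inherits any module structure on $M$. Set
$$
H=\map\bigl(EG_+,(\Sigma^{-q}R\wedge T)^f\bigr),
$$
with $G$ acting by conjugation. This is a module over $R\wedge\End(T)$, and $g(zy)=(gzg^{-1})(gy)$. The class $\theta$ is represented by an $O(n)$-fixed point of $H(0)$, which we also call $\theta$.

We make $(R\wedge Z,H)$ into a $\cQ$-algebra in $R$-modules. The operations with output $\sa$ have been defined. An operation with output $\sfc$ has at most one input of color $\sfc$. If it has one, with orthogonal part $h$, let it act by
$$
z_1\wedge\dots\wedge z_k\wedge y\ \mapsto\ \Bigl(\prod_ig_iz_ig_i^{-1}\Bigr)hy.
$$
If it has none, replace $hy$ by $\theta$. These formulas respect composition. For $h\theta=\theta$; moving $h$ past $gzg^{-1}$ replaces $g$ by $hg$; and every cylinder inside a central disk is lower than every cylinder outside it.

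The operations $\sfc\to\sfc$ act by isomorphisms. An operation $\sa\to\sfc$ can be joined by a path to one with $g\in O(n)$, which acts by the equivalence $z\mapsto g(z\theta)$. By two out of three, the operations $\sa\to\sa$ act by equivalences too. Lemma \ref{loc} and Theorem \ref{approx} now extend our $\cQ$-algebra to a $\cD$-algebra. Its restriction to $\cC$ is $R\wedge Z$, and $O(n)\subset\cQ(\sfc;\sfc)$ acts as claimed.

Finally, let $\iota\colon\sa\to\sfc$ be given by $g=1$ and $j(t)=(1+t)/2$. The pair consisting of $\iota$ and the central disk of radius $1/4$ acts by $zy$. Its first component lies in the convex set $\{y\in D^n:y_n>1/4\}$. Linear interpolation between $\iota$ and $\frac12e_n+\frac18\iota$ therefore gives a path of $O(m)$-equivariant embeddings from this pair to $\mu_{e_n}(\iota,1)$. The latter acts by $\mu_{e_n}(z\theta,y)$.
\end{proof}

\section{The proof of Theorem \ref{main}}

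\subsection*{Operators supported in a cap}
Write $L=L_n$, and let $G$ act on it by $g\phi=\phi\circ g^{-1}$. For a cap $U'$ we have
$$
L=\cF(U')\times_{\cF(\partial U')}\cF(S\setminus\inte U').
$$
Say that a based map $z\colon L_+\to S^W\wedge L_+$ is \emph{supported in $U'$} if it has the form $\bar z\times\mathrm{id}$, where
$$
\bar z\colon\cF(U')\to S^W\wedge\cF(U')_+
$$
is a function which, away from the basepoint, preserves the image in $\cF(\partial U')$. In other words, $z$ changes a map only inside $U'$, by a rule which depends only on its restriction to $U'$.

Operators supported in $U'$ are closed under composition, and are supported in any larger cap. Conjugation by $g$ carries them to the operators supported in $gU'$. Operators with disjoint supports commute, because neither changes the data on which the other depends. So the operators supported in $U$ form a net $Z$ on $L_+$.

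Let $\pi\colon\cF(U)\to Y:=\cF(\partial U)\cong L_{n-1}$ be restriction. The assignment $z\mapsto\bar z$ is an isomorphism
\begin{equation}\label{ZEnd}
Z\cong\End_Y(\pi_!S^0)
\end{equation}
of orthogonal ring spectra. Continuity in one direction holds because $z$ is obtained from $\bar z$ by pulling back to $\cF(S\setminus\inte U)$ and collapsing the section. For the other, choose a retraction $\rho\colon S\to U$. Then $\bar z(\phi)$ is the restriction of $z(\phi\rho)$ to $U$, and (E1) applies.

The map $\pi$ is a fibration replacing $X\to L_{n-1}$. By (E2), $Z$ is the derived endomorphism ring of its fiberwise suspension spectrum. When $X$ is connected and $F$ is the fiber of $\pi$, this is $\mathrm{end}_{\Omega Y}(\Sigma^\infty F_+)$, the ring which defines the $A_\infty$-structure in \cite{Kl2}.

Let $L''\subset L$ consist of the maps which are constant on $S\setminus\inte U$. It fibers over $X$ by evaluation at $-e_n$, and is the pullback of $\pi$ along $X\to Y$. The inclusion $L''\subset L$ is an equivalence, since $S\setminus\inte U$ is a disk. By (E2) and duality, restriction of operators to the constant maps gives
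\begin{equation}\label{ZThom}
Z\ \simeq\ H^\bullet(X;\Sigma^\infty_XL''_+)\ \simeq\ (L'')^{-\tau}\ \simeq\ L^{-\tau}.
\end{equation}
As $Z$ is a net, this proves part (1).

\subsection*{The framing}
Let $\omega\in\pi_d(R\wedge X_+)$ be the class of an $R$-orientation. The group $O(n)$ fixes the constant maps $X\subset L$. So $\omega$ gives a class $\theta\in\pi_d((R\wedge L_+)^{hO(n)})$.

The action of $Z$ on constant maps is a map $Z\wedge X_+\to\Sigma^\infty L''_+$. Under the first equivalence of \eqref{ZThom} it is evaluation of sections, that is, the cap product. Hence $z\mapsto z\theta$ is the equivalence \eqref{PD} for $\cE=\Sigma^\infty_XL''_+$, followed by the inclusion $L''\subset L$. In terms of $L^{-\tau}$ it is the Thom isomorphism. Theorem \ref{rec} now supplies the framing and identifies the action of $O(n)$.

It remains to identify the binary operations. The $\mu_s$ and the sphere products are both equivariant families over $S=O(n)/O(m)$. So it suffices to compare them $O(m)$-equivariantly at $s=e_n$.

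Let $L'\subset L$ consist of the maps which are constant on $U$, fibered over $X$ by evaluation at $e_n$. This inclusion is also an equivalence. The action of $Z$ on $L'$ factors as
$$
Z\wedge L'_+\to\Sigma^\infty(L''\times^XL')_+\to\Sigma^\infty L_+\,.
$$
The first map evaluates the section corresponding to $z$ at $\phi(e_n)$, so it is the intersection map. The second glues two maps along $\partial U$. A reparametrization of the meridians gives an $O(m)$-equivariant homotopy from it to the pinch map. The last assertion of Theorem \ref{rec} completes the proof.\qed

\section{The proof of Theorem \ref{odd}}

In this section $m\ge2$ is even and $R=\mathbb S[\frac12]$. We adapt the familiar device of half-densities: a square root of $-\tau$ is placed at each of two antipodal points. The space of such pairs of points,
$$
P=\RP^m=\{\ell=\{s,-s\}\},
$$
is $\bZ[\frac12]$-acyclic. So we can let the pair vary, which restores the rotational symmetry, without changing the $R$-homology.

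\subsection*{A square root}
Let $w$ be the orientation line bundle of $X$, with its flat structure. After a shift to dimension zero, $-\tau-w$ is classified by an element of $[X,BSL_1(\mathbb S)]$. This abelian group is finite, since $X$ is finitely dominated and the positive stable stems are finite. So the element has the form $2\sigma+\epsilon$, where the order of $\epsilon$ is a power of $2$. The image of $\epsilon$ in the $\bZ[\frac12]$-module $[X,BSL_1(R)]$ vanishes.

Represent $\sigma$ by an oriented spherical ex-fibration of even fiber dimension which is an unreduced fiberwise suspension. One cone point is the basepoint; the other gives a section $o$ disjoint from it. Put $S^\lambda=S^w\wedge\sigma\wedge\sigma$. Then $R\wedge S^{-\tau}\simeq\Sigma^{-q}R\wedge S^\lambda$ for some $q$. We obtain $\omega\in\pi_q(R\wedge X^\lambda)$ as in \eqref{PD}.

For $\phi\in L$, let $w_\phi$ be the space of flat sections of $\phi^*w$. It is a line, because $S$ is simply connected. Let $T$ be the Thom space of the spherical ex-fibration over $P\times L$ whose fiber at $(\ell,\phi)$ is
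$$
S^{w_\phi}\wedge\bigwedge_{s\in\ell}\sigma_{\phi(s)}\,.
$$
The group $G$ acts on $T$, since it commutes with the antipodal map. Write $T_\ell$ for the part over $\{\ell\}\times L$.

The fibration $\bigwedge_{s\in\ell}\sigma_{\phi(s)}$ is orientable, because $\sigma$ is oriented and of even dimension. The Thom isomorphism and the acyclicity of $P$ show that
\begin{equation}\label{Tl}
R\wedge T_\ell\to R\wedge T\quad\text{is an equivalence.}
\end{equation}

The part of $T$ over the constant maps is $S_+\wedge_{C_2}X^\lambda$, where $C_2$ exchanges the two copies of $\sigma$. Consider the $O(n)$-maps
$$
S_+\wedge_{C_2}X^\lambda\ \xleftarrow{\ \simeq\ }\ (S\times EC_2)_+\wedge_{C_2}X^\lambda\ \longrightarrow\ (X^\lambda)_{hC_2}.
$$
The second is an $R$-equivalence by the same argument, and $O(n)$ acts trivially on its target. So every class in the $R$-homology of $S_+\wedge_{C_2}X^\lambda$ lifts to the homotopy fixed points.

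Fix a pair $\ell_0$ on the equator. We conclude that the image of $\omega$ under $X^\lambda\subset T_{\ell_0}\subset T$ lifts to a class $\theta\in\pi_q((R\wedge T)^{hO(n)})$.

\subsection*{The twisted net}
A point of $T$ other than the basepoint is a tuple $(\ell,\phi,t,(v_s)_{s\in\ell})$, where $t\in w_\phi$ and $v_s$ is a non-basepoint of $\sigma_{\phi(s)}$. Relative to a cap $U'$, define its two parts as follows.
\begin{itemize}
\item The \emph{inner part} consists of $\ell$, the restriction of $\phi$ to $U'$, and those $v_s$ with $s\in\inte U'$.
\item The \emph{outer part} consists of $\ell$, the restrictions of $\phi$ and $t$ to $S\setminus\inte U'$, and the remaining $v_s$.
\end{itemize}
A flat section over $S\setminus\inte U'$ extends uniquely to $S$. So, as a set, $T\setminus *$ is the fiber product of the sets of inner and outer parts over $P\times\cF(\partial U')$.

Say that a continuous based map $z\colon T\to S^W\wedge T$ is supported in $U'$ if it has the form $\bar z\times\mathrm{id}$ for this decomposition. If $U''$ is a cap disjoint from $U'$, then the inner part for $U''$ is contained in the outer part for $U'$. If $U''\supset U'$, then the outer part for $U''$ is contained in the outer part for $U'$. As in \S4, it follows that the operators supported in $U$ form a net $\widetilde Z$ on $T$.

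The cap $U$ embeds in $P$. Let $P'=P\setminus\inte U$. For $\ell\in P'$ the inner part contains no $v_s$, so restriction of $\bar z$ defines a ring map
$$
\mathrm{ev}_\ell\colon\widetilde Z\to Z
$$
to the net of \S4. Dilations fix $\ell_0$. Hence $\mathrm{ev}_{\ell_0}$ is a map of $\cC$-algebras, that is, of $E_n$-rings.

\begin{lem}\label{ev}
The map $\mathrm{ev}_{\ell_0}$ is an $R$-equivalence.
\end{lem}

\begin{proof}
Let $K$ be $U$, $\partial U$ or a point of $\partial U$. Let $\sA_K$ be the pushforward along $K\times\cF(U)\to K\times Y$ of the ex-fibration $(u,\phi)\mapsto\sigma_{\phi(u)}$. Put $M(K)=\End_{K\times Y}(\sA_K)$.

For $K\subset\partial U$, the sphere $\sigma_{\phi(u)}$ is pulled back from $K\times Y$. Smashing with its identity map, and using \eqref{ZEnd}, gives a map
\begin{equation}\label{susp}
\map(K_+,Z)\to M(K).
\end{equation}
It is an equivalence by (E2). We claim that there is a strict pullback square
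$$
\begin{CD}
\widetilde Z @>>> M(U)\\
@VVV @VVV\\
\map(P'_+,Z) @>>> M(\partial U),
\end{CD}
$$
whose bottom map is restriction followed by \eqref{susp}.

Indeed, a compatible pair extends by the identity to continuous operators on the parts of $T$ over $P'$ and over $U$. These two closed sets cover $T$, and the operators agree on the intersection. Conversely, given $z$, evaluate it at points with underlying map $\phi\rho$, with $t=0$, and with $v_s=o$ for all $s\in\ell$ (over $P'$) or for the point $s\in\ell$ outside $U$ (over $U$). The operator preserves these values of $t$ and $v_s$. Restricting the result to $U$ recovers the pair, continuously by (E1). This proves the claim.

The right vertical map is a level fibration, since $\partial U\subset U$ is a cofibration and we are mapping between ex-fibrations. So the square is a homotopy pullback. The space $P'$ retracts by deformation onto $\RP^{m-1}$, and $\partial U\to P'$ becomes the double covering. As $m-1$ is odd, this is a $\bZ[\frac12]$-homology equivalence of finite complexes. Hence the bottom map is an $R$-equivalence, and so is the top map.

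Take $u\in\partial U$. By (E2), $M(U)\to M(\{u\})$ is an equivalence. The resulting $R$-equivalence $\widetilde Z\to M(\{u\})$ is $\mathrm{ev}_u$ followed by \eqref{susp}. So $\mathrm{ev}_u$ is an $R$-equivalence. It is homotopic to $\mathrm{ev}_{\ell_0}$, since $P'$ is path connected.
\end{proof}

The ring $\widetilde Z$ acts on $T_{\ell_0}$ through $\mathrm{ev}_{\ell_0}$. Both points of $\ell_0$ lie outside $U$. So the part of $T_{\ell_0}$ over $L''$ is $(L'')^\lambda$, and the action on constant maps is the cap product $Z\wedge X^\lambda\to\Sigma^\infty(L'')^\lambda$. Thus $z\mapsto z\theta$ is homotopic to the composite
$$
R\wedge\widetilde Z\to R\wedge Z\xrightarrow{\cap\,\omega}\Sigma^{-q}R\wedge(L'')^\lambda\simeq\Sigma^{-q}R\wedge T_{\ell_0}\to\Sigma^{-q}R\wedge T.
$$
The three arrows are equivalences by Lemma \ref{ev}, \eqref{PD} and \eqref{Tl}. Theorem \ref{rec} frames $R\wedge\widetilde Z$. By Lemma \ref{ev}, this $E_n$-ring is equivalent to $R\wedge Z\simeq L_n^{-\tau}[\frac12]$.\qed

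\section{The proof of Theorem \ref{no}}

\subsection*{The manifold}
Choose an integer $r>m$ as follows.
\begin{enumerate}
\item[(a)] If $n$ is even, let $r$ be a multiple of $4(p-1)$.
\item[(b)] If $m\equiv0\pmod4$, let $r=m+2^m$.
\item[(c)] If $m\equiv2\pmod4$, let $r=8m$.
\end{enumerate}
In cases (b) and (c) we have $p=2$. In all cases $4$ divides $r$.

Let $\zeta$ be a vector bundle of rank $r+2$ over $S^r$ which generates $\widetilde{KO}(S^r)$, and let $X$ be its sphere bundle. Then $X$ is $(r-1)$-connected. The projection has a section $\alpha\colon S^r\to X$, which generates $H_r(X)\cong\bZ$. Stably, the tangent bundle of $X$ is pulled back from $\zeta$. So the projection induces a map
$$
\Sigma^dX^{-\tau}\to C:=S^0\cup_Je^r,
$$
where $C$ is the normalized Thom spectrum of $-\zeta$, and $J\in\pi_{r-1}(\mathbb S)$ generates the image of the $J$-homomorphism. This map is an isomorphism on $H_r$.

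We also choose a coefficient ring $\Lambda$ and a based map $K\to SO(n)$ from a closed $m$-manifold. In case (a), let $\Lambda=\bZ_{(p)}$, let $K=S^m$, and take the clutching function of the tangent bundle of $S^n$. In the other cases, let $\Lambda=\mathbb F_2$, let $K=\RP^m$, and send a line to the reflection along it composed with a fixed reflection.

For $s\in S$, the two maps $K\to S$ given by $g\mapsto gs$ and $g\mapsto g^{-1}s$ have degree $\pm\delta\in\Lambda$. Here $\delta=2$ in case (a), and $\delta=1$ otherwise.

\begin{lem}\label{obstruction}
Let $L=\map(S,X)$. If $L^{-\tau}_{(p)}$ has an $SO(n)$-framing, then there is a stable map
$$
h\colon\Sigma^{r-m}K\to C_{(p)}
$$
which has degree $\pm\delta$ on $H_r(-;\Lambda)$.
\end{lem}

\begin{proof}
Use $\Lambda$ coefficients, and set $\mathbb H_i=H_i(L^{-\tau})\cong H_{i+d}(L)$. Evaluation at the south pole $s_0$ induces a surjection
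$$
\varepsilon\colon\mathbb H_i\to H_{i+d}(X).
$$
Since $S$ is connected, evaluation at a point of the equator induces the same map. The description of the sphere product then shows that $\varepsilon$ takes it to the intersection product.

Choose $x\in\mathbb H_{-r}$ such that $\varepsilon(x)$ is dual to a generator of $H^r(X)$. Let $\hat\alpha\colon S^{r-m}\to\Omega^mX\subset L$ be adjoint to $\alpha$, with $S$ based at $s_0$. The pullback of $-\tau$ is trivial over $\Omega^mX$. So $\hat\alpha$ gives a class $\xi\in\pi_{r-m-d}(L^{-\tau})$. We write $\xi$ also for its Hurewicz image. Note that $x\xi$ lies in $H_{-m}(L)=0$.

Consider any $SO(n)$-framing of $H\Lambda\wedge L^{-\tau}$. Let $\kappa$ be the fundamental class of $K$, with diagonal $\sum\kappa'\otimes\kappa''$. Evaluate the identity $g\mu_s=\mu_{gs}(g,g)$ on $\kappa\otimes x\otimes\xi$. Since $S$ has homology only in degrees $0$ and $m$, we get
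$$
0=\kappa(x\xi)=\pm\delta\{x,\xi\}+\sum\pm(\kappa'x)(\kappa''\xi).
$$
The class $\varepsilon(\kappa''\xi)$ lies in $H_{r-m+|\kappa''|}(X)$, which is zero when $|\kappa''|<m$. Therefore
$$
\varepsilon(x)\,\varepsilon(\kappa\xi)=\pm\delta\,\varepsilon\{x,\xi\}.
$$
Intersection with $\varepsilon(x)$ is an isomorphism $H_r(X)\to H_0(X)$. It follows that {\it $\varepsilon(\kappa\xi)$ does not depend on the framing.}

We compute it using the framing of Theorem \ref{main}, in which $SO(n)$ acts by rotation. There $\varepsilon(\kappa\xi)$ is represented by
$$
K\times S^{r-m}\to X,\qquad(g,y)\mapsto\hat\alpha(y)(g^{-1}s_0).
$$
So $\varepsilon(\kappa\xi)=\pm\delta\,\alpha_*[S^r]$.

Now suppose $L^{-\tau}_{(p)}$ itself is framed. Its framing induces one of $H\Lambda\wedge L^{-\tau}$. Using the stable splitting $K\to K_+$, define $h$ as the composite
$$
K\wedge S^{r-m}\xrightarrow{\ \xi\ }SO(n)_+\wedge\Sigma^dL^{-\tau}_{(p)}\to\Sigma^dL^{-\tau}_{(p)}\to\Sigma^dX^{-\tau}_{(p)}\to C_{(p)}.
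$$
It takes the top homology class to the image of $\pm\varepsilon(\kappa\xi)$.
\end{proof}

\subsection*{The $e$-invariant}
We show that no such $h$ exists. By Adams \cite[\S7]{Ad2}, the real $e$-invariant of $J$ is $\pm B_{r/2}/r\in\mathbb Q/\bZ$, where the Bernoulli numbers are indexed so that $B_2=1/6$. An odd prime $p$ divides its denominator when $p-1$ divides $r/2$. The power of $2$ in the denominator equals the power of $2$ in $3^{r/2}-1$, and is at least $8$.

In case (a), the map $h\colon S^r\to C_{(p)}$ has degree $\pm2$ on the top cell. So $2J=0$ after localizing at $p$. This contradicts the order of the $e$-invariant.

In the remaining cases we work $2$-locally. The group $\widetilde{KO}(C)$ has a basis $u,v$, with $v$ pulled back from the top cell. The value of the $e$-invariant means that
\begin{equation}\label{psi}
\psi^3u-u=c\,v,\qquad c\ \text{a unit in }\bZ_{(2)}.
\end{equation}
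The composite of $h$ with $C\to S^r$ is the nonzero element of a group which, by Hopf's theorem, is $H^m(\RP^m;\bZ_{(2)})=\bZ/2$. So it is the collapse onto the top cell.

We use the following facts from \cite[\S7]{Ad1}. The group $\widetilde{KO}(\RP^m)$ is cyclic of order $2^{\varphi(m)}$, where $\varphi(m)$ counts the integers $0<i\le m$ congruent to $0,1,2$ or $4$ modulo $8$. The group $\widetilde{KU}(\RP^m)$ is cyclic of order $2^{\lfloor m/2\rfloor}$. The operations $\psi^k$ with $k$ odd act as the identity on both.

In case (b), we have $\varphi(m)>\varphi(m-1)$. So the generator of $\widetilde{KO}(S^m)$ has nonzero image in $\widetilde{KO}(\RP^m)$. As $8$ divides $r-m$, periodicity gives $h^*v\ne0$. On $\widetilde{KO}(\Sigma^{r-m}\RP^m)$, the operation $\psi^3$ is multiplication by $3^{2^{m-1}}$, which is $1$ modulo $2^m$. So $\psi^3$ is the identity, and applying $h^*$ to \eqref{psi} gives a contradiction.

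In case (c), we complexify. Since $8$ divides $r$, the class $v$ comes from a generator of $\widetilde{KU}(S^r)$. Comparing the orders of the groups for $m$ and $m-1$ again shows that $h^*v\ne0$. For $k$ odd, $\psi^k$ acts on $\widetilde{KU}(\Sigma^{r-m}\RP^m)$ by $k^{(r-m)/2}$, and the exponent is odd. The class $h^*u$ is real, so it is fixed by $\psi^{-1}=-1$. Hence $2h^*u=0$, and so $\psi^3h^*u=h^*u$. This again contradicts \eqref{psi}.\qed

\section{The proof of Theorem \ref{converse}}

Let $M=R\wedge X_+$, with $R$-linear dual $M^\vee\simeq R\wedge X^{-\tau}$. By \eqref{ZEnd}, the algebra in question is $\mathrm{end}_R(M)$. An $O(1)$-framing gives an equivalence of $R$-algebras
$$
\mathrm{end}_R(M)\simeq\mathrm{end}_R(M)^{\rm op}\simeq\mathrm{end}_R(M^\vee).
$$
Both $M$ and $M^\vee$ are perfect and have $R$ as a retract, so they are compact generators of the category of $R$-modules. By Morita theory \cite{SS}, some $R$-linear self equivalence of this category carries $M$ to $M^\vee$. So there is an invertible $R$-module $I$ with $R\wedge X^{-\tau}\simeq I\wedge X_+$. Consider
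$$
\beta\colon\Sigma^{-d}R\to R\wedge X^{-\tau}\simeq I\wedge X_+\to I,
$$
where the first map is the inclusion of a fiber and the last is the projection. If $\beta$ is an equivalence, then $R\wedge X^{-\tau}\to I$ is a Thom class, and $X$ is $R$-orientable.

The cofiber of $\beta$ is perfect and $R$ is connective. By Nakayama's lemma, it suffices to check that $\beta$ is an equivalence after base change to each residue field $\Lambda$ of $\pi_0R$. Then $I$ becomes a graded line $I_\Lambda$, and
$$
H_*(X^{-\tau};\Lambda)\cong I_\Lambda\otimes H_*(X;\Lambda).
$$
Since $X$ is connected and orientable, the lowest nonzero group on the left is spanned by the class of the fiber. The lowest nonzero group on the right projects isomorphically to $I_\Lambda$. So $\beta$ is an equivalence.\qed

\end{document}
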